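\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\RV{\mathbb{R}^N_{<}}
\def\E{\mathbb{E}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\bv{{\bf v}}
\def\0{{\bf 0}}
\def\X{\mathfrak{X}}
\def\ii{\mathrm{i}}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf Universality of infinite systems of non-colliding\\[1mm]
Brownian particles with free ends}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent{\bf Abstract.}
$N$ Brownian particles are conditioned to avoid each other during a finite
time interval, and their final positions are left free. For particles started
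at a single point, Katori, Nagao and Tanemura found the bulk and edge scaling
limits near the final time. We prove that the same two limits arise from every
initial configuration whose gaps are at most of the order of the natural
spacing, and from perturbations of such configurations which include
independent random starting points. The convergence holds in path space, and in
the bulk it holds at a fixed position. The proof rests on a zero-free strip
for the Harish-Chandra--Itzykson--Zuber integral.
\end{small}

\section{Introduction}

Let $X(t)$, $0\le t\le1$, be a system of $N$ Brownian motions of variance $t/N$,
started from $\x$ and conditioned to stay in
$\RV=\{\y\in\R^N:y_1<\dots<y_N\}$ until time $1$. Nothing is prescribed about
$X(1)$. In the limit $\x\to\0$, the law of $X(1)$ is the eigenvalue law of the
Gaussian orthogonal ensemble (GOE), and the process describes the transition
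between unitary and orthogonal statistics of Pandey and Mehta \cite{PM}.
Katori, Nagao and Tanemura \cite{KNT} expressed its multitime correlation
functions as quaternion determinants and computed their limits near the final
time, at the centre of the bulk and at the edge; see also \cite{FNH}. They
obtained in this way two infinite particle systems in the sense of finite
dimensional distributions, and left tightness in time open.

For general $\x$ the Hermite expansions behind these results are not available.
Put $\Delta(\y)=\prod_{i<j}(y_j-y_i)$. The Karlin--McGregor determinant is then
governed by the integral of Harish-Chandra and Itzykson--Zuber \cite{HC,IZ},
\begin{equation}\label{hciz}
J(\x,\y)=\int_{U(N)}e^{N\,{\rm tr}({\rm diag}(\x)U{\rm diag}(\y)U^\dagger)}dU
={\rm const}_N\,\frac{\det(e^{Nx_ky_i})_{k,i=1}^N}{\Delta(\x)\Delta(\y)},
\end{equation}
and $X(1)$ has the density
\begin{equation}\label{Px}
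P_\x(\y)\propto\Delta(\y)\,e^{-N|\y|^2/2}J(\x,\y),\qquad \y\in\RV .
\end{equation}
The factor $J$ is a many-body interaction of exponential order $N^2$, and it
changes the macroscopic density of the particles.

Several related results are known. Dimitrov and Yang \cite{DY} constructed the
half-space Airy line ensembles as path-space limits of Pfaffian Schur processes;
the member with boundary parameter zero corresponds to the edge system above.
Eisley and Zhang \cite{EZ} recently proved that the bulk gaps and the edge
statistics of the Pandey--Mehta transition persist when the Gaussian matrices
are replaced by Wigner matrices. Huang \cite{Hu} and Aggarwal and Huang
\cite{AH} proved universality for non-colliding bridges with general boundary
data; there both ends are fixed and the limits are of unitary type. If $\x$ is
equally spaced, $J$ is a product over pairs, and \eqref{Px} is a gas of the kind
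studied by G\"otze and Venker \cite{GV} and Venker \cite{Ve}. The latter paper
proves averaged bulk universality for such gases under strong confinement.
Figalli and Guionnet \cite{FG} treat interactions given by unitary integrals
when the coupling is small. To our knowledge, the local limits of $X$ at its
free end have not been determined for general starting points.

The purpose of this paper is to prove that the two systems of \cite{KNT} are
universal with respect to the initial configuration. Theorem 1 concerns the bulk
and Theorem 2 the edge. No limiting profile, smoothness or smallness of $\x$ is
assumed. Both theorems assert convergence in path space, so they contain the
tightness asked for in \cite{KNT}.

The main new point is Theorem 3. If the gaps of $\x$ are at most $b/N$, then $J$,
as a function of one variable $y_i$, has no zero in the strip $|\im y_i|<\pi/b$,
and the mixed second derivatives of $\log J$ are bounded uniformly in $N$. This
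allows us to map \eqref{Px} to a law with small Fisher information relative to
the GOE. The change of variables follows Shcherbina \cite{Sh} and Bekerman,
Figalli and Guionnet \cite{BFG}, and comparison through a Dirichlet form was used
for pair interactions in \cite{Ve}. We then apply a Wiener chaos expansion and
Johansson's shift of the eigenvalues \cite{Jo}; see \cite{CL} for a related use
of low-degree polynomials. To pass from the final time to the process we adapt
the complex Brownian motion representation and the tightness argument of Katori
and Tanemura \cite{KT10,KT13}.

Our theorems give convergence in law. We do not prove pointwise convergence of
the correlation functions for $\x\ne\0$. Initial configurations with a
macroscopic gap, or with a density that vanishes at an end point, are not covered.

\section{Statement of Results}

Given $X(1)=\y$, the reversed process $Y(t)=X(1-t)$ is the Doob transform of
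Brownian motion killed on leaving $\RV$ which solves
\begin{equation}\label{sde}
\begin{split}
&dY=N^{-1/2}dB+N^{-1}\nabla\log\Psi_\x(t,Y)\,dt,\qquad Y(0)=\y,\\
&\Psi_\x(t,\bv)=\Delta(\bv)\,e^{-N|\bv|^2/(2(1-t))}J\big(\x/(1-t),\bv\big).
\end{split}
\end{equation}
Formulae \eqref{Px} and \eqref{sde} extend by continuity to all $\x$ in the
closure $\overline{\RV}$, and they define the process when starting points coincide.

We consider sequences $\x=\x^{(N)}\in\overline{\RV}$ satisfying the following
condition, in which $b>0$ is arbitrary but independent of $N$.

\medskip\noindent{\bf (A)} There is $\x'\in\overline{\RV}$ such that
\[
\max_k|x'_k|\le b,\qquad \max_k(x'_{k+1}-x'_k)\le\frac bN,\qquad
\sum_{k=1}^N(x_k-x'_k)^2\le\frac bN .
\]

We shall see in Lemma 6 that, for large $N$, the mean empirical distribution of
$X(1)$ is then weakly asymptotic to a deterministic probability density
\begin{equation}\label{rho}
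\rho_N(v)=\frac1\pi h_N(v)\sqrt{(v-\alpha_N)(\beta_N-v)},\qquad
\alpha_N\le v\le\beta_N ,
\end{equation}
where $h_N$ is analytic, and $h_N$ and $\beta_N-\alpha_N$ are bounded above and
below by positive constants. For $\x=\x'=\0$ this is the semicircle
$\sigma(v)=\pi^{-1}\sqrt{2-v^2}$.

Let $\X$ be the space of locally finite point measures on $\R$ with the vague
topology. For a position $E=E_N$ and a scale $\eps=\eps_N$, put
\[
\Xi_N(s)=\sum_{i=1}^N\delta_{U_i(s)},\qquad
U_i(s)=\frac{X_i(1-N\eps^2s)-E}{\eps},\qquad s\ge0 .
\]
In both cases below $N\eps^2\to0$, and we stop the process when $N\eps^2s=1/2$.

\begin{stmt}{Theorem 1}
There is a continuous $\X$-valued process $\Xi^{\rm bulk}$ with the following
property. Assume {\rm(A)}, let $E_N\in[\alpha_N+\delta,\beta_N-\delta]$ for some
fixed $\delta>0$, and put $\eps_N=(\pi N\rho_N(E_N))^{-1}$. Then $\Xi_N$
converges in law to $\Xi^{\rm bulk}$ in $C([0,\infty),\X)$. The configuration
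$\Xi^{\rm bulk}(0)$ is the ${\rm Sine}_1$ process of density $1/\pi$.
\end{stmt}

\noindent{\bf Remark 1.}
Condition (A) holds for $\x=\0$, for equally spaced points in a bounded interval,
and for $x_k=q(k/N)$ with any nondecreasing Lipschitz function $q$. Thus the
initial distribution may have atoms and an arbitrarily rough density, provided
that the density is bounded below on a supporting interval.

For large $b$, (A) also holds with probability tending to one for an ordered
independent sample from such a distribution. Indeed, write $x_k=q(S_k/S_{N+1})$,
where $S_k=\xi_1+\dots+\xi_k$ is a sum of standard exponential variables. Put
$w_1=0$, $w_{k+1}=(w_k+\xi_{k+1}-2)_+$ and $x'_k=q((S_k-w_k)/S_{N+1})$. The
increments of $S_k-w_k$ lie in $[0,2]$, and $N^{-1}\sum_kw_k^2$ converges to a
finite constant because $(w_k)$ is a stable queue.

\begin{stmt}{Theorem 2}
There is a continuous $\X$-valued process $\Xi^{\rm edge}$ with the following
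property. Assume {\rm(A)}, and put $E_N=\beta_N$ and
$\eps_N=(Nh_N(\beta_N)\sqrt{\beta_N-\alpha_N}\,)^{-2/3}$. Then $\Xi_N$ converges
in law to $\Xi^{\rm edge}$ in $C([0,\infty),\X)$, and
$\sup_{s\le\tau}U_N(s)$ is tight for every $\tau>0$. The configuration
$\Xi^{\rm edge}(0)$ is the ${\rm Airy}_1$ process, and
$(X_N(1)-\beta_N)/\eps_N$ converges to the GOE Tracy--Widom law.
\end{stmt}

\noindent{\bf Remark 2.}
The process of \cite{KNT} with time horizon $T$ is $\sqrt{NT}X(\cdot/T)$ with
$\x=\0$. For $T=2N$ and $E=0$, the measure $\Xi_N(s)$ of Theorem 1 is its
configuration at time $T-s$. For $T=2N^{1/3}$, the measure $\Xi_N(s)$ of
Theorem 2 is its configuration at time $T-s$ seen from $2N^{2/3}$. Since our
limits do not depend on $\x$, they are the two quaternion determinantal systems of
\cite[Theorems 1 and 2]{KNT}, up to the reversal of time and, at the edge, the
shift by $s^2/4$ used there.

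\section{A zero-free strip for the Harish-Chandra integral}

Put $F_\x(\y)=\log J(\x,\y)$, and write $\partial_i=\partial/\partial y_i$. The
integrand in \eqref{hciz} is $\exp(N\sum_iy_iM_{ii})$, where $M$ is Hermitian with
spectrum $\x$. Hence $J$ is entire, symmetric in $\y$ and positive for real
arguments, and
\begin{equation}\label{triv}
\begin{split}
&|J(\x;z,y_2,\dots,y_N)|\le J(\x;\re z,y_2,\dots,y_N),\\
&|\partial_iF_\x(\y)|\le N\max_k|x_k|,\qquad
\sum_i\partial_iF_\x(\y)=N\sum_kx_k
\end{split}
\end{equation}
for real $\y$ and complex $z$.

\begin{stmt}{Theorem 3}
Let $N\ge3$ and $\x\in\overline{\RV}$, with $|x_k|\le b$ and
$x_{k+1}-x_k\le b/N$ for all $k$. Let $y_2,\dots,y_N$ be real. Then
$J(\x;z,y_2,\dots,y_N)\ne0$ for $|\im z|<\pi/b$. There is $C=C(b)$ such that at the
point $(z,y_2,\dots,y_N)$, for $|\im z|\le\pi/(2b)$ and $j\ge2$,
\begin{equation}\label{bounds}
|\partial_1F_\x|\le CN,\qquad|\partial_1\partial_jF_\x|\le C .
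\end{equation}
For real $z$ we also have $\partial_1\partial_jF_\x\ge-(z-y_j)^{-2}$.
\end{stmt}

\pf By Hurwitz's theorem we may assume that the $x_k$ are distinct and that the
$y_j$ are distinct. Put $a_k=Nx_k$, and let $\mathcal E$ be the real linear span
of the functions $e^{a_kz}$. We use two forms of Descartes' rule \cite{Ka}. A
nonzero element of $\mathcal E$ has at most $N-1$ real zeros. The Laplace transform
of a nonzero compactly supported continuous function with $m$ sign changes has at
most $m$ real zeros.

We first claim that
\begin{equation}\label{claim}
\text{a nonzero $\varphi\in\mathcal E$ with at least $N-2$ real zeros has no zero in }
0<|\im z|<\pi/b .
\end{equation}
Suppose that $\varphi(z)=\sum_kc_ke^{a_kz}$ vanishes at $\zeta=p+\ii q$ with
$0<q<\pi/b$. Consider the continuous function
\[
\psi(t)=\frac1q\sum_{k:\,a_k<t}c_ke^{-p(t-a_k)}\sin q(t-a_k).
\]
It vanishes for $t\le a_1$. For $t\ge a_N$ it equals
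$q^{-1}\im(e^{-\bar\zeta t}\varphi(\bar\zeta))=0$. Integration term by term for
$\re z<p$, followed by analytic continuation, gives
\[
\int e^{zt}\psi(t)\,dt=\frac{\varphi(z)}{(z-\zeta)(z-\bar\zeta)} .
\]
Therefore $\psi$ changes sign at least $N-2$ times. On the other hand, on each
interval $[a_k,a_{k+1}]$ the function $e^{pt}\psi(t)$ is a sinusoid of frequency
$q$. Since $a_{k+1}-a_k<\pi/q$, it either vanishes identically or has at most one
zero there. So every component of $\{\psi\ne0\}$ contains one of the points
$a_2,\dots,a_{N-1}$. There are thus at most $N-2$ components and at most $N-3$ sign
changes. This contradiction proves \eqref{claim}.

Let $\mathcal D(z,t)$ be the determinant in \eqref{hciz} with $y_1=z$ and $y_2=t$.
The function $\mathcal D(\cdot,t)\in\mathcal E$ has $N-1$ real zeros, so
\eqref{claim} gives the zero-free strip. By \eqref{triv},
$\re F_\x(z,y_2,\dots)\le F_\x(v,y_2,\dots)+Nb|z-v|$ for every real $v$. The
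Borel--Carath\'eodory inequality now gives the first bound in \eqref{bounds}.

For the remaining assertions take $j=2$, fix $t=y_2$, and put
\[
g(z)=\frac{\partial_t\mathcal D(z,t)}{\mathcal D(z,t)}
=\frac1{t-z}+\sum_{l\ge3}\frac1{t-y_l}+\partial_2F_\x(z,t,y_3,\dots,y_N).
\]
For real $c$, the function $\partial_t\mathcal D-c\,\mathcal D$ belongs to
$\mathcal E$, vanishes at $y_3,\dots,y_N$ and does not vanish at $z=t$. By
\eqref{claim}, $g$ takes no real value in $0<\im z<\pi/b$. Its behaviour near the
pole $t$ shows that $\im g>0$ there. In the variable $w=e^{b(z-t)}$ it is
therefore a Pick function, real and analytic on $(0,\infty)$ except for a pole at
$1$. The Nevanlinna representation gives
\[
g=\frac b{1-w}+g_0(w),\qquad
g_0'(w)=\kappa+\int_{[0,\infty)}\frac{\mu(dr)}{(w+r)^2},\qquad\kappa\ge0,\quad\mu\ge0 .
\]
Thus $g$ increases from $-\infty$ on $(t,\infty)$, and increases to $+\infty$ on
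$(-\infty,t)$. If these two ranges overlapped, some
$\partial_t\mathcal D-c\,\mathcal D$ would have $N$ distinct real zeros. Hence
$g_0(\infty)\le b+g_0(0+)$, which means that $\kappa=0$ and $\int\mu(dr)/r\le b$.
Consequently
\[
\partial_1\partial_2F_\x+\frac1{(z-t)^2}=g'(z)
=\frac{b^2}{4\sinh^2(b(z-t)/2)}+b\int\frac{wr}{(w+r)^2}\,\frac{\mu(dr)}r .
\]
This is positive for real $z$. If $|\im z|\le\pi/(2b)$, then $\re w\ge0$ and the
last term has modulus at most $b^2/2$. In the same strip the first term on the
right differs from $(z-t)^{-2}$ by $O(b^2)$. \qed

The next lemma allows us to replace $\x$ by $\x'$.

\begin{stmt}{Lemma 4}
For $\x,\x'\in\overline{\RV}$ and $\y\in\R^N$,
$|\nabla F_\x(\y)-\nabla F_{\x'}(\y)|\le N|\x-\x'|$.
\end{stmt}

\pf Let $\x,\y\in\RV$ and $\mathcal D=\det(e^{Nx_ky_i})$. The Desnanot--Jacobi
identity gives
\[
\mathcal D\,\partial_{x_k}\partial_{y_i}\mathcal D
-\partial_{x_k}\mathcal D\,\partial_{y_i}\mathcal D=\mathcal D^+\mathcal D^- .
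\]
Here $\mathcal D^-$ is the minor without row $k$ and column $i$, and $\mathcal D^+$
is the confluent determinant of order $N+1$ in which $x_k$ and $y_i$ are doubled.
Both are nonnegative by \eqref{hciz}. Hence
$\partial_{x_k}\partial_{y_i}\log J\ge0$. By the last identity in \eqref{triv} and
the symmetry between $\x$ and $\y$, all row and column sums of this matrix equal
$N$. Its operator norm is therefore at most $N$. Integrate along the segment from
$\x$ to $\x'$, and extend by symmetry and continuity. \qed

\section{Comparison with the GOE at the final time}

From now on we assume (A) and write $F=F_{\x'}$. In this section $\y$ has the law
$P_\x$. It suffices to prove each assertion along a further subsequence of an
arbitrary subsequence, and we pass to subsequences freely. Constants $C,c>0$ do
not depend on $N$. We write $G_\mu(z)=\int\mu(dv)/(z-v)$, and ``the strip'' means
$|\im z|<\pi/(2b)$.

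For $\x\in\RV$, the quantity $e^{-N\x\cdot\y}\det(e^{Nx_ky_i})$ is the probability
that a Brownian bridge from $\x$ to $\y$ stays in the convex set $\RV$. It is
log-concave in $\y$ by Pr\'ekopa's theorem. Hence $P_\x$ is $e^{-N|\y|^2/2}$ times
a log-concave function, also for $\x\in\overline{\RV}$. The Poincar\'e and
concentration inequalities for such measures \cite{BL,AGZ} give, for every
$L$-Lipschitz function $f$,
\begin{equation}\label{conc}
{\rm Var}\,f\le L^2/N,\qquad P_\x(|f-\E f|>r)\le2e^{-Nr^2/(2L^2)} .
\end{equation}

After a random relabelling, the conditional density of one particle given the
others is proportional to
\begin{equation}\label{cond}
e^{-Nz^2/2+F_\x(z,y_2,\dots,y_N)}\prod_{j\ge2}|z-y_j| .
\end{equation}
We have $|z-y_j|\le(1+|z|)(1+|y_j|)$. Jensen's inequality on $[-1,1]$ and
\eqref{triv} bound the integral of \eqref{cond} from below by
$e^{F_\x(0,y_2,\dots)-CN}\prod_j(1+|y_j|)$. So there is a constant $R$ such that
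the conditional density is at most $e^{-Nz^2/4}$ for $|z|\ge R$. In particular,
polynomially bounded quantities contribute $O(e^{-cN})$ to expectations on any
event of probability $O(e^{-cN})$, such as $\{\max_i|y_i|>R\}$.

For $z$ in the strip define
\[
\Phi(z;\y)=\partial_1F(z,y_2,\dots,y_N),\qquad V_N'(z)=z-N^{-1}\E\,\Phi(z;\y).
\]
If $\y^{(i)}$ denotes $\y$ with $y_i$ omitted, Theorem 3 gives
\begin{equation}\label{omit}
\partial_1F(z,\y^{(i)})=\Phi(z;\y)+O(|y_i-y_1|).
\end{equation}
It also shows that $\Phi(z;\cdot)$ is $C\sqrt N$-Lipschitz. By \eqref{conc} and
Cauchy's formula, $\sup_{z\in[-R,R]}|\Phi-\E\Phi|$ is bounded in $L^2$. Together
with Lemma 4 and (A) this yields
\begin{equation}\label{score}
\partial_i\log P_\x=\sum_{j\ne i}\frac1{y_i-y_j}-NV_N'(y_i)+e_i,\qquad
\E\sum_ie_i^2\le CN .
\end{equation}

Let $m_N$ be the mean empirical distribution of $\y$, and put
\[
D_N(z)=V_N'(z)^2-2\int\frac{V_N'(z)-V_N'(v)}{z-v}\,m_N(dv).
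\]
Suppose that a compact interval $I$ contains all the particles with probability
$1-O(e^{-cN})$, and let $G_N$ be the transform of $m_N$ restricted to $I$. For
$z\notin I$ choose a smooth compactly supported $\xi$ with $\xi(v)=1/(z-v)$ on $I$.
As $P_\x$ vanishes on the boundary of $\RV$,
$\E\sum_i(\xi'(y_i)+\xi(y_i)\partial_i\log P_\x)=0$. By \eqref{score} this reads
\[
\tfrac12\E\Big(\sum_i\xi(y_i)\Big)^2-N\,\E\sum_i\xi(y_i)V_N'(y_i)=O(N).
\]
Since ${\rm Var}\sum_i\xi(y_i)=O(1)$, we obtain the loop equation
\begin{equation}\label{loop}
(V_N'-G_N)^2=D_N+O(1/N),
\end{equation}
locally uniformly in the strip outside $I$. Along a subsequence, $V_N'\to V'$ and
$D_N\to D$ locally uniformly in the strip, $m_N\to\rho$ weakly, and
$(V'-G_\rho)^2=D$.

\begin{stmt}{Lemma 5}
The support of $\rho$ is an interval $[\alpha,\beta]$, and
$D(z)=h(z)^2(z-\alpha)(z-\beta)$ with $h$ analytic near $\R$ and positive on $\R$.
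For each $\delta>0$, all particles lie in $[\alpha-\delta,\beta+\delta]$ with
probability $1-O(e^{-cN})$.
\end{stmt}

\pf Since $(V'-G_\rho)^2=D$, the function $V'-G_\rho$ extends continuously to $\R$
from above. Hence $\rho$ has the density $\pi^{-1}\sqrt{\max(-D,0)}$, and its
support is a finite union of intervals. The function
$W(z)=V(z)-\int\log|z-v|\rho(dv)$ is $C^1$ on $\R$, with $W'=0$ on the support and
$W'^2=D$ off it.

By \eqref{triv} and Theorem 3, for real $z$,
\[
\Phi'(z;\y)=-\sum_{j\ge2}\partial_1\partial_jF\le\sum_{j\ge2}\min\{C,(z-y_j)^{-2}\}.
\]
Taking expectations and passing to the limit, we find
\begin{equation}\label{convex}
V''(z)+\int\frac{\rho(dv)}{(z-v)^2}\ge1,\qquad z\in\R .
\end{equation}
Thus $W''\ge1$ off the support. As $W'$ would vanish at both ends of a gap, the
support is an interval $[\alpha,\beta]$. For $z>\beta$ we get
$D(z)\ge(z-\beta)^2$, and $D$ changes sign at $\beta$. So $\beta$ is a simple zero
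and there is no zero to its right. The same argument applies at $\alpha$.

Suppose that $D(v_0)=0$ with $\alpha<v_0<\beta$. The zero has even order, so
$V'-G_\rho$ continues analytically from above to a neighbourhood of $v_0$. On the
real axis this continuation equals $\ii\pi\rho$. Since $\rho\ge0$, it vanishes at
least to second order at $v_0$. By dominated convergence its derivative at $v_0$
is the left side of \eqref{convex}, a contradiction. This proves the
factorization.

Fix $\eta>0$. By \eqref{conc}, \eqref{omit} and Lemma 4, with probability
$1-O(e^{-cN})$ the conditioning variables in \eqref{cond} have these properties:
they lie in $[-R,R]$; their empirical distribution is within $\eta$ of $\rho$ in
the bounded Lipschitz metric; and the exponent in \eqref{cond} equals
$a-NV(z)+O(\eta N)$ on $[-R,R]$, with $a$ independent of $z$. Let $W_0$ be the
value of $W$ on $[\alpha,\beta]$. If $|z|\le R$ and $z$ is at distance at least
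$\delta$ from $[\alpha,\beta]$, then $W(z)\ge W_0+\delta^2/2$. Truncating the
logarithm from below, we see that \eqref{cond} is at most
$\exp(a-N(W_0+\delta^2/2-\eta'))$, where $\eta'\to0$ as $\eta\to0$. The density
$\rho$ is bounded and its logarithmic potential is continuous. So Jensen's
inequality with respect to $\rho$ shows that the integral of \eqref{cond} is at
least $c\exp(a-N(W_0+\eta'))$. Choose $\eta$ small and sum over the $N$ particles.
\qed

We now define $\rho_N$ as the probability density on $[-R-1,R+1]$ proportional to
$\sqrt{\max(-D_N,0)}$. This definition does not involve a subsequence. Note that
$P_\0$ is the eigenvalue law of the GOE with density proportional to
$e^{-N{\rm tr}H^2/2}$.

\begin{stmt}{Lemma 6}
For large $N$, $\rho_N$ has the form \eqref{rho}, and $m_N-\rho_N\to0$ weakly.
There are increasing diffeomorphisms $S_N$ of $\R$, with $S_N'$, $1/S_N'$ and
$S_N''$ uniformly bounded, which map $\rho_N$ to $\sigma$. The density $f_N$ of
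$\lambda=(S_N(y_i))_{i=1}^N$ with respect to $P_\0$ satisfies
\begin{equation}\label{fisher}
\int|\nabla\sqrt{f_N}|^2\,dP_\0\le CN .
\end{equation}
\end{stmt}

\pf By Lemma 5 and Hurwitz's theorem,
$D_N=\tilde h_N^2(z-\alpha_N)(z-\beta_N)$ in a fixed thin rectangle around
$[-R-1,R+1]$. Here $\alpha_N\to\alpha$ and $\beta_N\to\beta$ are real, and
$\tilde h_N\to h$. This gives the first two assertions.

Put $r_N(z)=\sqrt{z-\alpha_N}\sqrt{z-\beta_N}$, and let $\tilde\rho_N$ be the
density \eqref{rho} with $\tilde h_N$ in place of $h_N$. The function
$H_N=G_{\tilde\rho_N}+\tilde h_Nr_N$ has no jump across the cut, so it is analytic
in the rectangle. Let $\Gamma$ be any fixed contour in the rectangle around
$[\alpha,\beta]$. By Lemma 5 we may use \eqref{loop} with an interval $I$ inside
$\Gamma$. It gives $V_N'-G_N=\tilde h_Nr_N+O(1/N)$ on $\Gamma$; the sign is
fixed in the limit by $\im G_\rho<0$ in the upper half plane. Equivalently,
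\[
G_N-G_{\tilde\rho_N}=V_N'-H_N+O(1/N)\quad\text{on }\Gamma .
\]
The left side is analytic outside $\Gamma$ and vanishes at infinity, while
$V_N'-H_N$ is analytic inside. By Cauchy's formula each of them is $O(1/N)$ on its
own side, away from $\Gamma$. In particular $\tilde\rho_N$ has mass $1+O(1/N)$.
As $\Gamma$ is arbitrary, we conclude that
\begin{equation}\label{EL}
G_N=G_{\rho_N}+O(1/N),\qquad V_N'=G_{\rho_N}+h_Nr_N+O(1/N),
\end{equation}
the first on every such contour and the second in a fixed complex neighbourhood of
$[\alpha,\beta]$.

Let $S=S_N$ be the increasing map from $[\alpha_N,\beta_N]$ onto $[-\sqrt2,\sqrt2]$
that carries $\rho_N$ to $\sigma$. Near an end point, the mass of $\rho_N$ beyond
$v$ is the power $3/2$ of an analytic function of $v$ with a simple zero, and the
same holds for $\sigma$. Hence $S$ is analytic with $S'>0$ on the closed interval.
Since $h_N,\alpha_N,\beta_N$ converge, $S_N$ extends to a fixed complex
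neighbourhood $\Omega$ of $[\alpha,\beta]$ and converges there. We shrink $\Omega$
so that $S_N$ and its limit are injective on a neighbourhood of $\overline\Omega$,
and extend $S_N$ smoothly from $\Omega\cap\R$ to $\R$ with the stated bounds. The kernel
\[
k(z,v)=\frac{S'(z)}{S(z)-S(v)}-\frac1{z-v}
\]
is analytic and uniformly bounded on $\Omega^2$. The identity $\rho_N=\sigma(S)S'$
continues analytically to $h_Nr_N=S'\sqrt{S^2-2}$. Since
$G_\sigma(w)=w-\sqrt{w^2-2}$, \eqref{EL} gives
\begin{equation}\label{kint}
\int k(z,v)\rho_N(v)dv=S'(z)G_\sigma(S(z))-G_{\rho_N}(z)=S(z)S'(z)-V_N'(z)+O(1/N).
\end{equation}

Choose $\Gamma\subset\Omega$ and $I$ as above. On the event that all particles lie
in $I$,
\[
\Lambda(z):=\sum_jk(z,y_j)-N\!\int\! k(z,v)\rho_N(v)dv
=\oint_\Gamma k(z,\zeta)\Big[\sum_j\frac1{\zeta-y_j}-NG_{\rho_N}(\zeta)\Big]
\frac{d\zeta}{2\pi\ii}.
\]
By \eqref{conc} and \eqref{EL}, $\sup_\Omega|\Lambda|$ is bounded in $L^2$ on this
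event. The pull-back $\tilde P$ of $P_\0$ is proportional to
$\Delta(S(\y))\prod_ie^{-NS(y_i)^2/2}S'(y_i)$. From \eqref{score} and \eqref{kint},
\[
\partial_i\log(P_\x/\tilde P)=e_i-\Lambda(y_i)+O(1)
\]
on the same event. On its complement the left side is
$O(N(1+|y_i|))$, because the singular terms cancel. Thus
$\E|\nabla\log(P_\x/\tilde P)|^2\le CN$, which is \eqref{fisher}. \qed

We need three known facts about $\lambda$ under $P_\0$.

\smallskip\noindent(G1) Rescaled as in Theorem 1 or 2, with $\rho_N=\sigma$, the
configuration converges to the translation invariant process ${\rm Sine}_1$ or to
${\rm Airy}_1$, respectively. In the second case the largest point converges to
the GOE Tracy--Widom law \cite{VV,RRV,AGZ}.

\smallskip\noindent(G2) Put $\nu_k=\sum_i\lambda_i^k-N\int v^k\sigma(v)dv$. For
each $d$, the vector $\nu=(\nu_1,\dots,\nu_d)$ converges, with all moments, to a
nondegenerate Gaussian vector \cite{Jo,AGZ}.

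\smallskip\noindent(G3) There is $\eta_0>0$ such that
$\E|\sum_j(z-\lambda_j)^{-1}-NG_\sigma(z)|^2\le C(\im z)^{-2}$ for
$0<\im z\le\eta_0$ and $|\re z|\le\sqrt2+\im z$
\cite[Theorem 1.1 and Remark 1.3]{BMP}.

\begin{stmt}{Lemma 7}
Let $f_N$ be smooth, positive, symmetric probability densities with respect to
$P_\0$ which satisfy \eqref{fisher}. Then the $f_N$ are uniformly integrable, and
{\rm(G1)} remains true under $f_NP_\0$.
\end{stmt}

\pf Regard $\sqrt{f_N}$ as a function of the GOE matrix. The Hilbert--Schmidt norm
of its gradient is $|\nabla\sqrt{f_N}|$, and the orthonormal coordinates of the
matrix are independent Gaussians of variance $1/N$. Let $p_{N,d}$ be its
$L^2$-projection onto polynomials of degree at most $d$ in the entries. The Hermite
expansion and \eqref{fisher} give $\|\sqrt{f_N}-p_{N,d}\|_2^2\le C/d$, and so
\begin{equation}\label{approx}
\|f_N-p_{N,d}^2\|_1\le Cd^{-1/2}.
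\end{equation}
The projection is invariant under orthogonal conjugation. It is therefore a
polynomial of degree at most $d$ in $\nu_1,\dots,\nu_d$. By (G2) the Gram matrix
of the monomials in $\nu$ has a positive definite limit. Since
$\|p_{N,d}\|_2\le1$, the coefficients of $p_{N,d}$ are bounded in $N$. Hence
$p_{N,d}^2$ is bounded in $L^2$, and uniform integrability follows from
\eqref{approx}.

Let $(\omega,\nu)$ be a subsequential limit, under $P_\0$, of the rescaled
configuration and the vector $\nu$. By \eqref{approx}, convergence of the
configuration under $f_NP_\0$ will follow once we show that $\omega$ and $\nu$ are
independent. Convergence of the largest point then follows from its tightness.

Fix $t\in\R^d$ and write $\xi[v,w]=(\xi(v)-\xi(w))/(v-w)$. By triangularity there
is a polynomial $\xi$ with
\[
\int\xi[v,w]\sigma(w)dw-v\xi(v)=\sum_{k=1}^dt_kv^k+{\rm const}.
\]
Cut $\xi$ off smoothly outside $[-2,2]$, and apply $\vartheta(v)=v+\xi(v)/N$ to
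every eigenvalue. For bounded $O$ we have
$\E[O(\vartheta\lambda)e^{L_N(\lambda)}]=\E\,O(\lambda)$, where
\[
L_N=\sum_{i<j}\log\Big(1+\frac{\xi[\lambda_i,\lambda_j]}N\Big)
-\sum_i\Big(\lambda_i\xi(\lambda_i)+\frac{\xi(\lambda_i)^2}{2N}
-\log\Big(1+\frac{\xi'(\lambda_i)}N\Big)\Big).
\]
Expand the logarithms, and centre the empirical measure at $\sigma$. The terms of
order $N$ cancel because $\frac12\iint\xi[v,w]\,d\sigma\,d\sigma=\int v\xi\,d\sigma$.
This gives $L_N=t\cdot\nu+{\rm const}+o(1)$ in probability. The same expansion shows that
$L_N(\vartheta^{-1}\lambda)$ is tight, since $\vartheta^{-1}$ changes each $\nu_k$
by $O(1)$. As $\E[e^{L_N};L_N>K]=P_\0(L_N(\vartheta^{-1}\lambda)>K)$, the variables
$e^{L_N}$ are uniformly integrable.

On the local scale $\vartheta$ converges, along a subsequence, to a deterministic
translation, which is zero at the edge. The law of $\omega$ is invariant under it.
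Passing to the limit, we get $\E[O(\omega)e^{t\cdot\nu}]=\E\,O(\omega)\,\E e^{t\cdot\nu}$
for all bounded continuous $O$ and all $t$. This proves the independence. \qed

Now let $E,\eps$ be as in Theorem 1 or 2. For $\y\in\RV$ put
\[
u_j=\frac{y_j-E}\eps,\quad\omega_N=\sum_j\delta_{u_j},\quad
A_N=\eps\big(\Phi(E;\y)-NE\big),\quad\gamma_N=A_N+\sum_j\frac1{\ii-u_j}.
\]
Let $K_N$ be the maximum of $\max_j|y_j|$, of $\sup_{r\ge1}r^{-3/2}\omega_N([-r,r])$
and, at the edge, of $u_N$.

\begin{stmt}{Lemma 8}
Under $P_\x$, $K_N$ is tight and $(\omega_N,\gamma_N)$ converges in law to
$(\omega,\gamma(\omega))$. Here $\omega$ is ${\rm Sine}_1$ in the bulk and
${\rm Airy}_1$ at the edge, and in each case $\gamma$ is a measurable function
that does not depend on $\x$ or $E_N$. At the edge $u_N$ converges to the GOE
Tracy--Widom law.
\end{stmt}

\pf Since $S=S_N$ maps $\rho_N$ to $\sigma$, the point $E'=S(E)$ and the scale
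$\eps'=S'(E)\eps$ are those which the theorems prescribe for $\sigma$. The points
$u'_j=(\lambda_j-E')/\eps'$ satisfy $u_j'=u_j+O(\eps u_j^2)$. Lemmas 6 and 7
therefore give the convergence of $\omega_N$ and of $u_N$.

The number of $j$ with $|u'_j|\le r$ is at most $2r|\im\sum_j(\ii r-u_j')^{-1}|$.
For $r\ge1$ and $\eps'r\le\eta_0$, (G3) bounds this by $Cr^{3/2}+Z_r$, where
$\|Z_r\|_2\le C$ under $P_\0$. For larger $r$ it is at most $N\le Cr^{3/2}$.
Summing over dyadic $r$, and using uniform integrability of $f_N$ and the bounds on
$S'$, we see that $K_N$ is tight.

Fix $\eta\ge1$, and put $z=E+\ii\eps\eta$ and
$M_N(\eta)=\sum_j(\ii\eta-u_j)^{-1}-N\eps V_N'(E)$. By the definition of $\Lambda$,
\[
M_N(\eta)=\eps S'(z)\Big[\sum_j\frac1{S(z)-\lambda_j}-NG_\sigma(S(z))\Big]
-\eps\Lambda(z)+N\eps\big(G_{\rho_N}(z)-V_N'(E)\big).
\]
For large $N$ the first term has $L^2(P_\0)$-norm at most $C/\eta$, by (G3). The
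second tends to zero in probability. By \eqref{EL} the third converges to
$M(\eta)$, where $M(\eta)=-\ii$ in the bulk and $M(\eta)=-\sqrt{\ii\eta}$ at the
edge. Using uniform integrability again, we find that $M_N(\eta)-M(\eta)\to0$ in
probability as $N\to\infty$ and then $\eta\to\infty$.

Finally, $\gamma_N-M_N(1)=\eps(\Phi(E;\y)-\E\Phi(E;\y))\to0$ in probability. The
difference $M_N(1)-M_N(\eta)$ is a linear statistic whose test function is
$O(u^{-2})$, so it converges together with $\omega_N$ by the tightness of $K_N$.
The lemma follows, with the limit in probability
\[
\gamma(\omega)=\lim_{\eta\to\infty}\Big[M(\eta)+
\int\Big(\frac1{\ii-u}-\frac1{\ii\eta-u}\Big)\omega(du)\Big].
\]
\qed

\section{Proof of Theorems}

It remains to show that the evolution depends continuously on the data of Lemma 8.
Recall that $\eps\ge c/N$ and $N\eps^2\to0$.

\begin{stmt}{Lemma 9}
Let $\y=\y^{(N)}\in\RV$ be deterministic, with $K_N\le K$, $\omega_N\to\omega$ and
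$\gamma_N\to\gamma$. Let $\Xi_N$ be obtained from the solution of \eqref{sde} with
$\x'$ in place of $\x$. Then $\Xi_N$ converges in law in $C([0,\infty),\X)$, and the
limit ${\sf P}_{\omega,\gamma}$ depends only on $(\omega,\gamma)$. At the edge,
$\sup_{s\le\tau}U_N(s)$ is tight for each $\tau$.
\end{stmt}

\pf Fix $\tau>0$. We first assume that, for some $\kappa>0$,
\begin{equation}\label{sep}
|u_j-u_k|\ge\kappa(1+|u_j|)^{-2},\qquad j\ne k .
\end{equation}
Let $\varphi_j(z)$ be the value of $\Psi_{\x'}(0,\cdot)/\Psi_{\x'}(0,\y)$ at the point
obtained from $\y$ by replacing $y_j$ with $E+\eps z$. It is entire, and
$\varphi_j(u_k)=\delta_{jk}$. Write $\varphi_j=\ell_jQ_j$, where
\[
\ell_j(z)=e^{A_N(z-u_j)}\prod_{k\ne j}\frac{z-u_k}{u_j-u_k}.
\]
Then $Q_j(u_j)=1$. By \eqref{omit} and Theorem 3,
$(\log Q_j)'(z)=O(N\eps^2(1+|z|))$ on $\R$ and on bounded subsets of the plane.
By \eqref{triv}, $|Q_j(z)|\le Q_j(\re z)e^{N\eps^2(\im z)^2/2}$. Hence $Q_j\to1$
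locally uniformly when $u_j$ is bounded, and
\[
|Q_j(z)|\le\exp\big(CN\eps^2(1+|z|^2+u_j^2)\big)\quad\text{for all complex }z .
\]
With ${\sf e}(w)=(1+w)e^{-w}$ we have
\begin{equation}\label{ell}
\ell_j(z)=e^{(\gamma_N-(\ii-u_j)^{-1})(z-u_j)}
\prod_{k\ne j}\frac{{\sf e}((z-\ii)/(\ii-u_k))}{{\sf e}((u_j-\ii)/(\ii-u_k))}.
\end{equation}
The bound on $K_N$ gives $\sum_k|\ii-u_k|^{-7/4}\le C$. Since
$\log|{\sf e}(w)|\le C|w|^{7/4}$, the product of the numerators is at most
$\exp(C(1+|z|)^{7/4})$. In the denominators, $\log|{\sf e}(w)|\ge-C|w|^{7/4}$ when
$|w|\le1/2$. There are at most $C(1+|u_j|)^{3/2}$ other factors. For each of them
$|e^{-w}|\ge e^{-2|w|^{7/4}}$ and, by \eqref{sep}, $|1+w|\ge c(1+|u_j|)^{-3}$. So
the product of the denominators is at least $\exp(-C(1+|u_j|)^{7/4})$. We conclude
that, for each $\theta>0$ and all large $N$,
\begin{equation}\label{growth}
|\varphi_j(z)|\le C_\theta\,e^{\theta(|z|^2+u_j^2)}\quad\text{for all $j$ and $z$}.
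\end{equation}
Moreover, if $u_j$ tends to a point of $\omega$, then $\varphi_j$ converges locally
uniformly to the function \eqref{ell} formed with $\omega$ and $\gamma$.

Let $B_k$ and $B_k'$ be independent standard Brownian motions started from $u_k$
and $0$, and put $Z_k=B_k(\tau)+\ii B'_k(\tau)$. For any functional $O$ of the
unlabelled configurations up to time $\tau$, bounded for fixed $N$, we have the
following analogue of \cite[Theorem 1.1]{KT13}:
\begin{equation}\label{cbm}
\E\,O(\Xi_N)=\E\Big[O\Big(\sum_k\delta_{B_k(\cdot)}\Big)
\det\big(\varphi_j(Z_k)\big)_{j,k=1}^N\Big].
\end{equation}
To see this, let first $\x'\in\RV$. Then $\varphi_j(z)$ is a linear combination of
the Gaussian densities of variance $1/N$ centred at the $x'_l$, evaluated at
$E+\eps z$. Averaging over $B'$ lowers their variance to $(1-N\eps^2\tau)/N$. As
$\varphi_j(u_k)=\delta_{jk}$, the averaged determinant is exactly the density of the
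Doob transform, on the event that the $B_k$ do not collide. On the complementary
event, exchanging two paths after the first collision preserves $O$ and changes
the sign of the determinant, so this event contributes zero. The case
$\x'\in\overline{\RV}$ follows by continuity. Note also that
$\E\varphi_j(Z_k)=\delta_{jk}$.

Take times $s_m\le\tau$ and continuous compactly supported functions
$\chi_m:\R\to(-1,0]$, $1\le m\le n$. Put $\mathcal G(B)=\prod_m(1+\chi_m(B(s_m)))-1$.
The columns in \eqref{cbm} are independent, so
\begin{equation}\label{fred}
\E\prod_{m,i}\big(1+\chi_m(U_i(s_m))\big)
=\sum_{I\subset\{1,\dots,N\}}\det\Big(\E[\mathcal G(B_k)\varphi_j(Z_k)]\Big)_{j,k\in I}.
\end{equation}
The path $B_k$ meets a given compact set before time $\tau$ with probability at
most $Ce^{-cu_k^2}$. By \eqref{growth} with small $\theta$, the $(j,k)$ entry is at
most $Ce^{\theta u_j^2-cu_k^2}$, with $c$ independent of $\theta$. Hadamard's
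inequality bounds the determinant by $|I|^{|I|/2}\prod_{k\in I}Ce^{-cu_k^2/2}$.
These bounds are summable, with tails that are small uniformly in $N$. Each entry
converges, so \eqref{fred} has a limit which depends only on $(\omega,\gamma)$.

For tightness, let $g$ be smooth with compact support, and put
$\mathcal G(B)=g(B(t))-g(B(s))$ with $s,t\le\tau$. Expand
$(\sum_k\mathcal G(B_k))^4$ in \eqref{cbm}. Since $\E\varphi_j(Z_k)=\delta_{jk}$,
each term reduces to a determinant of order $r\le4$ with entries
$\E[\mathcal G(B_{k_a})^{m_a}\varphi_{k_{a'}}(Z_{k_a})]$, where $k_1,\dots,k_r$ are
distinct and $m_1+\dots+m_r=4$. By H\"older's inequality such an entry is at most
$C|t-s|^{m_a/2}\exp(\theta u_{k_{a'}}^2-cu_{k_a}^2)$. Summing, we get
\begin{equation}\label{kolm}
\E\Big|\sum_ig(U_i(t))-\sum_ig(U_i(s))\Big|^4\le C|t-s|^2 .
\end{equation}
By Kolmogorov's criterion the processes $\sum_ig(U_i(\cdot))$ are tight for every such
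$g$, and hence so is $\Xi_N$ \cite[Chapter 16]{Kal}. With \eqref{fred} this proves
the convergence.

At the edge all $u_k$ are at most $K$. Let $g$ increase smoothly from $0$ to $1$ on
$[r,r+1]$. For large $r$, the path $B_k$ reaches $r$ before time $\tau$ with
probability at most $Ce^{-c(r^2+u_k^2)}$. So \eqref{kolm} holds with the constant
$Ce^{-cr^2}$, and $\sum_ig(u_i)=0$. Kolmogorov's estimate shows that
$\sup_{s\le\tau}U_N(s)\ge r+1$ has probability $O(e^{-cr^2})$. Since
$U_N(0)$ is bounded below for large $N$ whenever $\omega\ne0$, which is the only
case we use, the supremum is tight.

We now remove \eqref{sep}. For $0<\delta\le1$ put
\[
u_j^\delta=u_j+\delta\sum_{k<j}(1+|u_k|)^{-2}.
\]
Then $0\le u_j^\delta-u_j\le C\delta$, and $(u_j^\delta)$ satisfies \eqref{sep} for
some $\kappa$ depending on $\delta$. The new $K_N$ are bounded. The new $\omega_N$
and $\gamma_N$ converge to limits determined by $\omega,\gamma$ and $\delta$, because
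the tails of $\sum_k(1+|u_k|)^{-2}$ are uniformly small and, by Theorem 3, $A_N$
changes only by $O(N\eps^2)$. The first part of the proof thus applies to the
process $U^\delta$ started from $(u_j^\delta)$.

Drive all these processes by the same Brownian motion in \eqref{sde}. By Theorem 3,
applied to $\x'/(1-t)$, the Hessian of $\log\Psi_{\x'}(t,\cdot)$ has nonnegative
off-diagonal entries. By \eqref{triv} its row sums are $-N/(1-t)$. The maximum
principle for the linear equation satisfied by the difference of two solutions gives
\[
\sup_{s\le\tau}\max_i|U_i^\delta(s)-U_i(s)|\le C\delta .
\]
For smooth compactly supported $g$, the processes $\sum_ig(U_i)$ and
$\sum_ig(U_i^\delta)$ therefore differ by at most $C\delta$ times the largest number
of particles of $U^1$ in a fixed compact interval up to time $\tau$. This number is
tight. It follows that $\Xi_N$ is tight, and that every limit point is the limit as
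$\delta\to0$ of the limiting laws of $\sum_i\delta_{U_i^\delta}$. The bound on $U_N$
transfers in the same way. \qed

\noindent{\it Proof of Theorems 1 and 2.}
Fix $\tau$, and compare the solutions of \eqref{sde} for $\x$ and for $\x'$, started
from the same $\y$. By Lemma 4 and (A), their drifts differ in Euclidean norm by at
most $2|\x-\x'|\le2\sqrt{b/N}$ for $t\le1/2$. By Girsanov's theorem the relative
entropy of their laws on $[0,N\eps^2\tau]$ is at most $2bN\eps^2\tau$. This tends to
zero uniformly in $\y$. By Pinsker's inequality we may therefore use the dynamics of
$\x'$, with the initial point $\y$ distributed according to $P_\x$.

By Lemma 8 and Skorokhod's theorem, we may assume along a subsequence that
$(\omega_N,\gamma_N,K_N)$ converges almost surely to $(\omega,\gamma(\omega),K)$ with
$K<\infty$. The configuration $\omega_N$ determines $\y$, and $\omega\ne0$ almost
surely. Lemma 9 applies conditionally on $\y$. By bounded convergence, the law of
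$\Xi_N$ tends to
\[
\int{\sf P}_{\omega,\gamma(\omega)}\,\Pi(d\omega),
\]
where $\Pi$ is the law of ${\rm Sine}_1$ or of ${\rm Airy}_1$. This law does not
depend on $\x$, on $E_N$ or on the subsequence, and it defines $\Xi^{\rm bulk}$ or
$\Xi^{\rm edge}$. The assertions about the rightmost particle follow from Lemmas 8
and 9. \qed

\end{document}
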